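\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\cE{{\cal E}}
\def\cK{{\cal K}}

\begin{document}

\title{Optimal bounds on the first hitting\\ via mean metastability times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a possibly non-reversible Markov chain, let $T$ be the mean hitting time of a set $G$ from the quasi-stationary measure, and let $R$ be the mean metastability time of Manzo and Scoppola. They proved an exponential law for the hitting time under a hypothesis that requires $R<T/e$. We find the worst possible error in this law, from above and from below, as a function of $R$, $T$ and the time. The law holds in the whole range $R<T$, and this threshold is sharp.

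The threshold and the rate are unchanged if $R$ is replaced by a total variation time, which can be arbitrarily smaller. We also give a bound that needs no metastability hypothesis, and a criterion on two independent copies of the chain that does not presuppose a quasi-stationary measure. The state space and the initial distribution are arbitrary.
\end{abstract}

{\bf Keywords:} first hitting, quasi-stationary measure, metastability time.

\section{Introduction}

The exponential law of the first hitting time $\tau_G$ of a target set $G$ is a basic signature of metastability. It is expected when the chain reaches a local equilibrium outside $G$ faster than it reaches $G$. In this paper we ask how much faster is enough, and how large the error can then be.

Manzo and Scoppola \cite{MS} gave this comparison a precise form for finite chains. The local equilibrium is the quasi-stationary measure $\mu^*$, from which $\tau_G$ has tail $\lambda^t$ and mean $T=(1-\lambda)^{-1}$. The arrival at local equilibrium is described by a minimal \emph{conditionally strong quasi-stationary time} $\tau_*^\alpha$, where $\alpha$ is the initial distribution. Given the value of this time, and given that $G$ has not been reached, the position has law $\mu^*$. The \emph{mean metastability time} is
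$$R=\sup_\alpha\E(\tau^\alpha_*\wedge\tau^\alpha_G).$$
Theorem 1.7 of \cite{MS} states that, if $R/T=\lambda^Te^{-a}$ with $a>0$, then for $n\ge1$
\begin{equation}\label{old}
\left|\frac{\P(\tau^\alpha_G>nT)}{\lambda^{nT+\delta_\alpha}}-1\right|
<\lambda^{-\delta_\alpha}\,\frac{e^{1/\lambda}}{1-e^{-a}}\;e^{-an}.
\end{equation}
Here $\delta_\alpha$ is a time shift that accounts for the initial distribution.

Our first result implies that, whenever $R<T$, for every $t\ge0$
\begin{equation}\label{new}
\left|\frac{\P(\tau^\alpha_G>t)}{\lambda^{t+\delta_\alpha}}-1\right|
\le\lambda^{-\delta_\alpha}\max\Big\{e,\frac R{T-R}\Big\}\,e^{-t(1/R-1/T)}.
\end{equation}
We go beyond \eqref{old} in four respects.
\begin{enumerate}
\item The range $R<\lambda^TT\le T/e$ becomes $R<T$, and cannot be enlarged.
\item At time $nT$, the factor $e^{-an}$ becomes $\exp(-n(e^{1+a}-1))$. The bound is also effective on the time-scale $R$, long before $T$.
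\item The two-sided estimate behind \eqref{new} is optimal, constants included, for every $R$, $T$ and $t$. The factor $\lambda^{-\delta_\alpha}$ cannot be removed.
\item Total variation can replace separation in the definition of $R$. This covers chains that are plainly metastable although $R>T$. Finiteness and irreducibility are not needed.
\end{enumerate}

Let us place these results in the literature. Additive errors for a stationary start were bounded in \cite{A}, and for reversible chains in \cite{AB,BHT}. The papers \cite{FMNS,FMNSS} treat non-reversible chains by recurrence to a point or to a measure, and \cite{Mi} gives a spectral criterion. A multiplicative estimate for rapidly mixing chains is proved in \cite{MQS}. Exponential convergence to quasi-stationarity is characterized by Doeblin and Lyapunov conditions in \cite{CV,BCGM}, and is estimated through the Doob transform in \cite{DM}. To our knowledge, none of these works identifies the threshold or the extremal error in terms of the two mean times.

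Several ingredients are borrowed. In \cite{MS}, a semigroup property of the ``ephemeral measure'' gives submultiplicativity, which is then combined with Markov's inequality. We use the same property, in dual form, to bound a mean residual life. The passage from such a bound to exponential decay is the argument of the Datko--Pazy theorem \cite{Pa}. The resulting tail bound is the discrete form of one known in reliability theory \cite{Kl}. Exterior squares are a classical tool for products of matrices \cite{BL}, and exchanging two paths when they meet goes back to \cite{KM}.

\medskip
The paper is organized as follows.
\begin{itemize}
\item[--] Section \ref{setting} introduces the local relaxation times, and Section \ref{main} states the results.
\item[--] Section \ref{proofs} contains the proofs. Optimality rests on a construction of chains with a prescribed law of $\tau_*\wedge\tau_G$.
\item[--] Section \ref{example} gives a symmetric chain on which separation and total variation lead to very different conclusions.
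\end{itemize}

\subsection{General setting, definitions and preliminary remarks}\label{setting}

\subsubsection{Notation}
\begin{itemize}
\item {\bf Process:} $(X_t)_{t\ge0}$ is a discrete-time Markov chain on a measurable space, and $\tau_G=\min\{t\ge0:X_t\in G\}$. We write $Q$ for the restriction of its kernel to $A:=G^c$, so that $\P(\tau^\alpha_G>t)=\alpha Q^t1$. We assume that $A$ has a measurable subset other than $\emptyset$ and $A$.

\item {\bf Functions and measures:} test functions are bounded and measurable. We write $\nu f=\int f\,d\nu$ and $\|\nu\|=\sup_{|f|\le1}\nu f$. The unit mass at $x$ is $[x]$, abbreviated to $x$ in indices.

\item {\bf Quasi-stationary measure:} except in Theorem \ref{t:two}, we are given a probability measure $\mu^*$ on $A$ with $\mu^*Q=\lambda\mu^*$ and $0<\lambda<1$. We set
$$T:=\frac1{1-\lambda},\qquad \kappa:=\frac1\lambda-1=\frac1{T-1}.$$
The setting of \cite{MS} is the \emph{finite primitive case}: $A$ is finite and some power of $Q$ has positive entries.

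\item {\bf Time shift:} let $w_t:=\lambda^{-t}Q^t1$. We say that \emph{$\gamma$ exists} if $w_t$ converges uniformly to a function $\gamma$. Then $\gamma$ is bounded, $\gamma\ge0$, $Q\gamma=\lambda\gamma$ and $\mu^*\gamma=1$. By the Perron--Frobenius theorem, $\gamma$ exists in the finite primitive case. We define $\delta_\alpha$ by $\lambda^{\delta_\alpha}=\alpha\gamma$, with $\delta_\alpha=\infty$ if $\alpha\gamma=0$.

\item {\bf Error:} the quantity to be estimated is
\begin{equation}\label{err}
\cE_\alpha(t):=\P(\tau^\alpha_G>t)-\lambda^{t+\delta_\alpha}=\alpha Q^t(1-\gamma).
\end{equation}
The relative error is $\cE_\alpha(t)/\lambda^{t+\delta_\alpha}$.

\item {\bf Envelope:} for real $r\ge1$, let $k=\lfloor r\rfloor$ and
$$\rho_r:=1-\frac1r,\qquad
\phi_r(t):=\begin{cases}1&\text{if }t<k,\\[2pt] \dfrac rk\,\rho_r^{\,t+1-k}&\text{if }t\ge k.\end{cases}$$
We use the convention $0^0=1$.
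\end{itemize}

\subsubsection{Three local relaxation times}

Consider the sets of test functions
$$K:=\{f:\mu^*f=0,\ f\le1\},\qquad \bar K:=\{f:\mu^*f=0,\ |f|\le1\},$$
and define
\begin{align*}
F_\alpha(t)&:=\sup_{f\in K}\alpha Q^tf,& R&:=\sup_{x\in A}\sum_{t\ge0}F_x(t),\\
\bar F_\alpha(t)&:=\sup_{f\in\bar K}\alpha Q^tf,& \bar R&:=\sup_{x\in A}\sum_{t\ge0}\bar F_x(t).
\end{align*}
The third time does not involve $\mu^*$. Let $K_2$ be the set of test functions on $A\times A$ with $f(x,y)=-f(y,x)$ and $|f|\le1$. Define
$$D_{\alpha,\beta}(t):=\sup_{f\in K_2}(\alpha Q^t\otimes\beta Q^t)f,\qquad
W:=\sup_{x,y\in A}\sum_{t\ge0}D_{x,y}(t).$$
We call $W$ the \emph{mean exchange time}.

\subsubsection{Preliminary remarks}

The time $R$ is the one in \cite{MS}. Indeed, let $c$ be the largest number such that $\alpha Q^t\ge c\mu^*$, that is, $c=\inf_B\alpha Q^t(B)/\mu^*(B)$ over sets with $\mu^*(B)>0$. Then
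\begin{equation}\label{sep}
F_\alpha(t)=\P(\tau^\alpha_G>t)-c.
\end{equation}
For ``$\le$'', write $\alpha Q^tf=(\alpha Q^t-c\mu^*)f$. For ``$\ge$'', test against $1-1_B/\mu^*(B)$. In the finite primitive case, the representation formula \cite[Theorem 1.5]{MS} says that the right side of \eqref{sep} equals $\P(\tau^\alpha_*\wedge\tau^\alpha_G>t)$. Also, $F_\alpha(t)\le\sum_x\alpha(x)F_x(t)$, so it suffices to take the supremum over starting points. This identification is the only result of \cite{MS} that we use.

The time $\bar R$ is the total variation counterpart of $R$. We have $\bar F_\alpha(t)\le\inf_{c\in\mathbb R}\|\alpha Q^t-c\mu^*\|$, with equality for finite $A$ by duality. The sets $\bar K\subset K$ and $K_2$ contain functions of supremum norm one, so
$$1\le\bar R\le R,\qquad W\ge1.$$

The time $W$ can be estimated without knowing $\mu^*$. Let $A$ be countable, and run two independent copies of the chain from $x$ and $y$. After they meet they are exchangeable, so antisymmetric functions have mean zero. Hence $W$ is at most the supremum over $x,y$ of the mean time until the copies meet or one of them enters $G$.

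Finally,
\begin{equation}\label{phi}
\rho_r^t\le\phi_r(t)\le e\rho_r^t .
\end{equation}
For $r>1$, the second inequality follows from $\rho_r^{-1}\le e^{1/(r-1)}$ and $r/k\le e^{(r-k)/(r-1)}$. The other cases are immediate.

\subsection{Main results}\label{main}

In all the upper and lower bounds on the error, the local relaxation time may be replaced by any larger number that satisfies the same hypothesis.

\begin{theorem}\label{t:main}
Assume $R<T$. Then $\gamma$ exists, $\gamma\le T/(T-R)$, and for any initial distribution $\alpha$ on $A$ and any $t\ge0$
\begin{equation}\label{sharp}
-\min\Big\{\frac R{T-R}\,\rho_R^t\,,\ \frac RT\,\lambda^{t+\delta_\alpha}\Big\}
\le\cE_\alpha(t)\le\phi_R(t).
\end{equation}
Moreover, for any measurable $h:A\to[0,1]$,
\begin{equation}\label{future}
-\frac T{T-R}\,\phi_R(t)\,\mu^*h\le\alpha Q^th-\lambda^{t+\delta_\alpha}\mu^*h\le\phi_R(t).
\end{equation}
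The two upper bounds hold for every finite $R$, provided that $\gamma$ exists.
\end{theorem}

Estimate \eqref{new} follows from \eqref{sharp}, \eqref{phi} and $\rho_R/\lambda\le e^{-(1/R-1/T)}$. With $h(x)=\P(X^x_{\tau_G}\in B)$, estimate \eqref{future} controls the joint law of the hitting time and the hitting point.

The next theorem shows that \eqref{sharp} cannot be improved. For $r>1$ and $T>1$, let ${\cal C}(r,T)$ be the class of finite primitive chains with $(1-\lambda)^{-1}=T$ and $R\le r$. Put $\Gamma:=T/(T-r)$ if $r<T$, and $\Gamma:=\infty$ otherwise.

\begin{theorem}\label{t:opt}
Let $0<g<\Gamma$. In (i) and (ii), the extrema are over all chains in ${\cal C}(r,T)$ and all $\alpha$ with $\lambda^{\delta_\alpha}=g$.
\begin{itemize}
\item[(i)] For every $t\ge1$,
$$\inf\cE_\alpha(t)=-\min\big\{(\Gamma-1)\rho_r^t\,,\ (1-\Gamma^{-1})\,g\lambda^t\big\}.$$
\item[(ii)] We have $\sup\cE_\alpha(t)=\phi_r(t)$ for all sufficiently large $t$, and also for every $t$ with $g\le1-\phi_r(t)$.
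\item[(iii)] If $\delta_\alpha$ is not prescribed, then for every $t\ge0$ we have $\sup\cE_\alpha(t)=\phi_r(t)$ and, when $r<T$, $\inf\cE_\alpha(t)=-\frac r{T-r}\rho_r^t$. These two values do not change if $Q$ is required to be reversible.
\end{itemize}
\end{theorem}

For $r<T$, the value in (i) is the lower bound in \eqref{sharp}. For $r\ge T$, take $g=1$. At every large time, the relative error then has infimum $-1$ and supremum at least $1$. So no bound that depends only on $R$, $T$, $\delta_\alpha$ and $t$, and tends to zero with $t$, is valid under the assumption $R\le T$.

The threshold and the rate survive when $R$ is replaced by $\bar R$.

\begin{theorem}\label{t:tv}
Assume $\bar R<T$. Then $\gamma$ exists and, for any $\alpha$ and any $t\ge0$,
\begin{equation}\label{tv}
|\cE_\alpha(t)|\le\phi_{\bar R}(t)+\frac32\,\frac{\bar R}{T-\bar R}\,\rho_{\bar R}^t .
\end{equation}
If $\bar R\le T/4$, then $|\cE_\alpha(t)|\le\phi_{\bar R}(t)$.
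\end{theorem}

Since $\bar R\le R$, Theorem \ref{t:opt}(iii) shows that the last bound is optimal, and that \eqref{tv} is optimal up to a factor $5/2$.

Beyond the threshold, a weighted mean takes the place of $\bar R$. Let
$$S:=\sup_{x\in A}\sum_{t\ge0}\lambda^{-t}\bar F_x(t).$$

\begin{theorem}\label{t:free}
The time $S$ is finite if and only if $\gamma$ exists and
\begin{equation}\label{unif}
\sup_{x\in A}\|\lambda^{-t}Q^t(x,\cdot)-\gamma(x)\mu^*\|\longrightarrow0 .
\end{equation}
In particular, $S<\infty$ for every finite primitive chain. If $S<\infty$, then for any $\alpha$ and any $t\ge0$
\begin{equation}\label{free}
|\cE_\alpha(t)|\le5\Big(1+\frac S{T-1}\Big)\lambda^t\Big(1-\frac1S\Big)^t .
\end{equation}
For all values of $S$, $T$ and $t$, this bound is optimal up to a factor $10$.
\end{theorem}

Our last result does not assume that $\mu^*$ exists.

\begin{theorem}\label{t:two}
Let $\lambda:=\lim_t\|Q^t1\|_\infty^{1/t}$, and assume that $0<\lambda<1$ and
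$$W<T_2:=\frac1{1-\lambda^2}.$$
Then there is a quasi-stationary measure with eigenvalue $\lambda$, $\gamma$ exists, and for any $\alpha$ and any $t\ge0$
\begin{equation}\label{two}
|\cE_\alpha(t)|\le\frac{6T_2}{T_2-W}\,\lambda^t\Big(\frac{\rho_W}{\lambda^2}\Big)^t .
\end{equation}
The threshold and the rate are optimal. Moreover, for any chain with a quasi-stationary measure,
\begin{equation}\label{comp}
W\le3\bar R,\qquad\text{and}\qquad \bar R\le\frac{2WT}{T-W}\quad\text{if }W<T.
\end{equation}
\end{theorem}

Here $T_2$ is the mean time until one of two independent quasi-stationary copies enters $G$. By \eqref{comp}, the conditions $\bar R/T\to0$ and $W/T\to0$ are equivalent.

We leave two finer questions open. We do not compute the supremum in Theorem \ref{t:opt}(ii) at short times when $g>1-\phi_r(t)$. We also do not find the best constant in \eqref{tv} for $T/4<\bar R<T$.

\section{Proofs}\label{proofs}

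\subsection{Residual times}

The first lemma applies to $F$ and $\bar F$. It also applies to $D$, with the kernel $Q\otimes Q$ and the space of antisymmetric functions.

\begin{lemma}\label{l:res}
Let $Q$ be a sub-Markov kernel, and let $V$ be a linear space of test functions with $QV\subset V$. Let $\cK$ be either $\{f\in V:f\le1\}$ or $\{f\in V:|f|\le1\}$, and set $\Phi_\alpha(t):=\sup_{f\in\cK}\alpha Q^tf$. Then $\Phi_\alpha$ is non-increasing, with values in $[0,1]$. If $b_u\ge0$ and $\sum_ub_u\Phi_x(u)\le B$ for all $x$, where $0<B<\infty$, then
$$\sum_{u\ge0}b_u\Phi_\alpha(t+u)\le B\,\Phi_\alpha(t)\qquad\text{for all }\alpha\text{ and }t.$$
\end{lemma}

\begin{proof}
The first statement follows from $0\in\cK$ and $Q\cK\subset\cK$. Take $f_0,\dots,f_n\in\cK$ and let $h=\sum_{u\le n}b_uQ^uf_u\in V$. Then $h\le B$, and $|h|\le B$ for the second choice of $\cK$. Thus $h/B\in\cK$, and
$$\sum_{u\le n}b_u\,\alpha Q^{t+u}f_u=\alpha Q^th\le B\,\Phi_\alpha(t).$$
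Take the supremum over each $f_u$, and let $n\to\infty$.
\end{proof}

\begin{lemma}\label{l:seq}
Let $r\ge1$ and $a_t\ge0$, with $a_0\le1$ and $H_t:=\sum_{u\ge t}a_u\le ra_t$ for all $t$. Then:
\begin{itemize}
\item[(a)] $H_t\le r\rho_r^t$;
\item[(b)] $\sum_{u\ge t}\ell^{\,t-u}a_u\le\dfrac{\ell}{\ell-\rho_r}\,\rho_r^t$ whenever $\rho_r<\ell\le1$;
\item[(c)] $a_t\le\phi_r(t)$ if the sequence is non-increasing.
\end{itemize}
\end{lemma}

\begin{proof}
We have $H_0\le r$ and $H_{t+1}=H_t-a_t\le\rho_rH_t$, which gives (a). For (b), write
$$\sum_{u\ge t}\ell^{\,t-u}a_u=H_t+\sum_{j\ge1}(\ell^{-j}-\ell^{1-j})H_{t+j}.$$
The coefficients are non-negative. By (a), the sum is therefore at most its value for the sequence $a_u=\rho_r^u$, which is the stated bound. For (c), let $k=\lfloor r\rfloor$. If $t\ge k$, then $ka_t\le H_{t+1-k}\le r\rho_r^{t+1-k}$. If $t<k$, use $a_t\le1$.
\end{proof}

\subsection{Under the mean metastability hypothesis}

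We prove Theorem \ref{t:main}. By Lemmas \ref{l:res} and \ref{l:seq}, we have $F_\alpha(t)\le\phi_R(t)$. Since $R<T$ means $\rho_R<\lambda$, they also give
\begin{equation}\label{tail}
\kappa\sum_{u\ge t}\lambda^{t-u}F_\alpha(u)\le\frac{1-\lambda}{\lambda-\rho_R}\,\rho_R^t=\frac R{T-R}\,\rho_R^t .
\end{equation}
Next, observe that
\begin{equation}\label{incr}
\alpha w_{t+n}-\alpha w_t=\lambda^{-t}\alpha Q^t(w_n-1),\qquad \mu^*w_n=1,\qquad 0\le w_n\le\lambda^{-n}.
\end{equation}
Thus $1-w_n\in K$ and $(w_1-1)/\kappa\in K$. We use the first fact once, and the second at each of the times $t,\dots,t+n-1$, to obtain
$$-\kappa\sum_{u\ge t}\lambda^{-u}F_\alpha(u)\le\alpha w_t-\alpha w_{t+n}\le\lambda^{-t}F_\alpha(t).$$
Both bounds tend to zero as $t\to\infty$, uniformly in $\alpha$. Hence $\gamma$ exists. Letting $n\to\infty$ and multiplying by $\lambda^t$ gives
$$-\frac R{T-R}\,\rho_R^t\le\cE_\alpha(t)\le\phi_R(t).$$
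At $t=0$, the lower bound says that $\gamma\le T/(T-R)$. Therefore
$$\alpha Q^t1\ge\Big(1-\frac RT\Big)\alpha Q^t\gamma=\Big(1-\frac RT\Big)\lambda^{t+\delta_\alpha},$$
which completes \eqref{sharp}.

By \eqref{sep}, $\alpha Q^t=\nu+c\mu^*$, where $\nu\ge0$ has mass $F_\alpha(t)$. Since $\lambda^{t+\delta_\alpha}=\nu\gamma+c$,
$$\alpha Q^th-\lambda^{t+\delta_\alpha}\mu^*h=\nu h-(\nu\gamma)\,\mu^*h .$$
This gives \eqref{future}. Its upper bound uses only $\gamma\ge0$ and $F_\alpha\le\phi_R$. Taking $h=1$ proves the last statement of the theorem. \qed

\subsection{Chains with a prescribed metastability time}\label{s:opt}

We prove Theorem \ref{t:opt}. Fix $r>1$ and $T>1$, and write $\lambda=1-1/T$ and $\rho=\rho_r$. In the next proposition, $f(u)$ plays the role of $\P(\tau_*\wedge\tau_G>u)$, and $c_u$ that of $\P(\tau_*=u<\tau_G)$.

\begin{proposition}\label{p:real}
Let $1=f(0)\ge\dots\ge f(N)>0$, and let $f(u)=0$ for $u>N$. Assume that $\sum_{u\ge n}f(u)\le rf(n)$ for all $n$. For $u\ge1$, let $0\le c_u\le f(u-1)-f(u)$, with $c_{N+1}>0$. Then there is a chain in ${\cal C}(r,T)$, with a state $0$, such that
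\begin{equation}\label{real}
\gamma(0)=\sum_{u\ge1}\lambda^{-u}c_u,\qquad
\cE_0(t)=f(t)-\sum_{u>t}\lambda^{t-u}c_u\quad\text{for all }t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Let $A=\{0,\dots,N\}\cup\{m\}$. We choose the quasi-stationary measure first. For small $\varepsilon>0$, put $\mu^*(i)=\varepsilon^{N+1-i}$ for $0\le i\le N$, and give the remaining mass to $m$. Define
$$Q(i,\cdot):=\frac{f(i+1)}{f(i)}\,[i+1]+\frac{c_{i+1}}{f(i)}\,\mu^*,\qquad
Q(m,\cdot):=\frac{\lambda\mu^*-\sum_{i=0}^N\mu^*(i)Q(i,\cdot)}{\mu^*(m)}.$$
For $i=N$, the term with $[i+1]$ is absent. By construction, $\mu^*Q=\lambda\mu^*$, and the rows $Q(i,\cdot)$ have mass at most one.

Since $\mu^*(i)=\varepsilon\mu^*(i+1)$ for $i<N$,
\begin{equation}\label{rowm}
Q(m,y)=(\lambda+O(\varepsilon))\,\mu^*(y)\qquad\text{for every }y\in A.
\end{equation}
So, for small $\varepsilon$, this row is positive and has mass less than one. Every $i$ leads to $N$, and $N$ leads to $m$. Hence $Q$ is primitive.

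By induction on $u$,
\begin{equation}\label{evol}
Q^u(i,\cdot)=\frac{f(i+u)}{f(i)}\,[i+u]+\Big(\sum_{v=1}^u\lambda^{u-v}\frac{c_{i+v}}{f(i)}\Big)\mu^* .
\end{equation}
Taking $i=0$ gives \eqref{real}. By \eqref{sep} and \eqref{evol}, $F_i(u)\le f(i+u)/f(i)$, so that $\sum_uF_i(u)\le r$.

It remains to treat the state $m$. By \eqref{rowm}, $F_m(1)=O(\varepsilon)$. Since $R\le\max_x\E\tau^x_G<\infty$, Lemma \ref{l:res} gives $\sum_uF_m(u)\le1+RF_m(1)$. Thus $R\le\max\{r,1+O(\varepsilon)R\}$, which forces $R\le r$ for small $\varepsilon$.
\end{proof}

Theorem \ref{t:main}, applied with $r$ in place of $R$, gives one inequality in each part of Theorem \ref{t:opt}. For $\Gamma=\infty$, the lower bound in (i) just says that $\P(\tau_G^\alpha>t)\ge0$. We now prove the opposite inequalities.

\medskip\noindent{\bf The lower bound.}
Let $N\ge t\ge1$, $0<b\le1$ and $0\le\beta\le1$. Take $f(u)=b\rho^u$ for $1\le u\le N$, and
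$$c_u=\beta\,(f(u-1)-f(u))\quad(u\le t),\qquad c_u=f(u-1)-f(u)\quad(u>t).$$
The assumptions of Proposition \ref{p:real} hold. Set
$$\Gamma_n:=\sum_{j=1}^n\lambda^{-j}\rho^{j-1}(1-\rho)+\lambda^{-n-1}\rho^n .$$
Then $\Gamma_n\to\Gamma$, and \eqref{real} gives $\cE_0(t)=-b\rho^t(\Gamma_{N-t}-1)$.

Let $b$ increase from $0$ to $1$ with $\beta=0$, and then let $\beta$ increase to $1$ with $b=1$. Along this path $\gamma(0)$ moves continuously from $0$ to $\Gamma_N$, so for large $N$ it takes the value $g$. On the first part of the path, $\gamma(0)\lambda^t=b\rho^t\Gamma_{N-t}$. At the point where $\gamma(0)=g$, we therefore have
$$\cE_0(t)=-(1-\Gamma_{N-t}^{-1})\,g\lambda^t\qquad\text{or}\qquad\cE_0(t)=-(\Gamma_{N-t}-1)\rho^t .$$
Letting $N\to\infty$ proves (i).

\medskip\noindent{\bf The upper bound.}
Take $N=t$ and $k=\lfloor r\rfloor$. If $t<k$, let $f=1$ on $\{0,\dots,t\}$. Otherwise, put $j=t+1-k$ and
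\begin{equation}\label{prof}
f(u)=\rho^u\quad(u<j),\qquad f(u)=\frac rk\,\rho^j\quad(j\le u\le t).
\end{equation}
This sequence is non-increasing, because $r\rho=r-1<k$. The sum $\sum_{u\ge n}f(u)$ equals $rf(n)$ for $n<j$, and is at most $kf(n)$ for $n\ge j$. In both cases $f(t)=\phi_r(t)$.

Take $c_u=\beta(f(u-1)-f(u))$ for $u\le t$, and $c_{t+1}=\eta\lambda^{t+1}$ with $\eta>0$ small. By \eqref{real},
$$\cE_0(t)=\phi_r(t)-\eta\lambda^t,\qquad \gamma(0)=\beta g_t+\eta,$$
where $g_t:=\sum_{u=1}^t\lambda^{-u}(f(u-1)-f(u))$. If $g\le g_t$, we choose $\beta$ so that $\gamma(0)=g$, and let $\eta\to0$. Now $g_t\ge1-\phi_r(t)$, and \eqref{prof} gives $\liminf_t g_t\ge\Gamma$. This proves (ii).

\medskip\noindent{\bf Reversible chains.}
For $0\le\rho<\lambda$, consider on $A=\{0,m\}$ the kernel
\begin{equation}\label{twost}
Q(x,\cdot)=\rho\,[x]+q(x)\mu^*,\qquad 0<q\le1-\rho,\qquad\mu^*q=\lambda-\rho .
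\end{equation}
Any value $q(0)\in(0,1-\rho]$ is possible if $\mu^*(0)>0$ is small. This chain is primitive and reversible, and $Qh=\rho h$ whenever $\mu^*h=0$. Hence
\begin{equation}\label{twoval}
R=\frac1{1-\rho},\qquad S=\frac\lambda{\lambda-\rho},\qquad
\gamma=\frac q{\lambda-\rho},\qquad\cE_0(t)=(1-\gamma(0))\rho^t .
\end{equation}
The choice $q(0)=1-\rho$ attains the infimum in (iii).

For the supremum, keep the sequence $f$ used for the upper bound, and fix $0<\theta<1$. Put $p_i=\theta f(i+1)/f(i)$ for $0\le i\le t$, and $p_{-1}=0$. On $A=\{0,\dots,t\}\cup\{m\}$, for small $\zeta>0$, set
$$v(i)=\zeta^{i+1},\qquad\pi(i)=\zeta^{2(t-i)},\qquad v(m)=\pi(m)=1.$$
The non-zero entries of $Q$ are
\begin{gather*}
Q(i,i+1)=p_i,\qquad Q(i+1,i)=\zeta^2p_i\qquad(i<t),\\
Q(i,m)=v(i)(\lambda-\zeta p_i-\zeta p_{i-1}),\qquad Q(m,i)=\pi(i)Q(i,m),\\
Q(m,m)=\lambda-\sum_{i=0}^tQ(m,i)v(i).
\end{gather*}
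For small $\zeta$, this kernel is sub-Markov, primitive and reversible with respect to $\pi$, and $Qv=\lambda v$. So $\mu^*$ is proportional to $\pi v$, and $Q(m,y)=(\lambda+O(\zeta))\mu^*(y)$ for all $y$. As $\zeta\to0$, we get $F_m(1)\to0$, $\gamma(0)\to0$ and
$$F_i(u)\le\P(\tau^i_G>u)\longrightarrow\theta^uf(i+u)/f(i).$$
In particular, $\max_xF_x(t+1)\to0$. By Lemma \ref{l:res},
$$R\le\max_x\sum_{u\le t}F_x(u)+R\max_xF_x(t+1),$$
and so $\limsup R\le1+\theta(r-1)<r$. Finally, $\cE_0(t)\to\theta^t\phi_r(t)$. Letting $\theta\to1$ proves (iii). \qed

\subsection{From separation to total variation}

The function $(w_1-1)/\kappa$ need not belong to $\bar K$. We get around this by averaging over a window of length about $T\log2$.

\begin{lemma}\label{l:tv}
Suppose that $\sum_{u\ge t}\lambda^{-u}\bar F_\alpha(u)\to0$ as $t\to\infty$, uniformly in $\alpha$. Then $\gamma$ exists and
$$|\cE_\alpha(t)|\le\bar F_\alpha(t)+\frac32\,\kappa\sum_{u\ge t}\lambda^{t-u}\bar F_\alpha(u).$$
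\end{lemma}

\begin{proof}
Let $s$ be the smallest integer with $\lambda^{-s}\ge2$. By \eqref{incr}, $w_j-1\in\bar K$ for $0\le j<s$, and $w_s-1\in(\lambda^{-s}-1)\bar K$. By convexity,
$$\lambda^{-s}-1=\kappa\sum_{j<s}\lambda^{-j}\le\kappa s\,\frac{1+\lambda^{1-s}}2\le\frac32\,\kappa s .$$
Put $y_t:=s^{-1}\sum_{j<s}\alpha w_{t+j}$. Using \eqref{incr} again, we find
$$|y_t-\alpha w_t|\le\lambda^{-t}\bar F_\alpha(t),\qquad
|y_{u+1}-y_u|=\frac{|\alpha w_{u+s}-\alpha w_u|}s\le\frac32\,\kappa\lambda^{-u}\bar F_\alpha(u).$$
So $y_t$ and $\alpha w_t$ converge to the same limit, uniformly in $\alpha$. Summing over $u\ge t$ gives the bound.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:tv}.}
By Lemmas \ref{l:res} and \ref{l:seq}, $\bar F_\alpha\le\phi_{\bar R}$, and \eqref{tail} holds for $\bar F$ and $\bar R$. Lemma \ref{l:tv} then gives \eqref{tv}.

Let $\bar R\le T/4$, and suppose that $M:=\sup\gamma>2$. Then $(\gamma-1)/(M-1)\in\bar K$, so
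$$\bar F_x(t)\ge\frac{\lambda^t\gamma(x)-1}{M-1}.$$
As $\gamma(x)\to M$, the right side tends to
$$\lambda^t-\frac{1-\lambda^t}{M-1}\ge2\lambda^t-1\ge1-\frac{2t}T .$$
It follows that $\bar R\ge\sum_{t\ge0}(1-2t/T)_+>T/4$, a contradiction. Hence $1-\gamma\in\bar K$, and \eqref{err} gives $|\cE_\alpha(t)|\le\bar F_\alpha(t)\le\phi_{\bar R}(t)$. \qed

\medskip\noindent{\bf Proof of Theorem \ref{t:free}.}
Let $S<\infty$, and put $a_t=\lambda^{-t}\bar F_\alpha(t)$ and $H_t=\sum_{u\ge t}a_u$. Lemma \ref{l:res}, with $b_u=\lambda^{-u}$, gives $H_t\le Sa_t$. Thus $H_t\le S\rho_S^t$.

Since $\bar F_\alpha$ is non-increasing, $a_{v+1}-a_v\le\kappa a_v$. Hence
$$a_t\le a_u+\kappa H_u\qquad\text{for }u\le t.$$
With $u=0$, this gives $a_t\le1+\kappa S$. If $t\ge k:=\lfloor S\rfloor$, summing over $t+1-k\le u\le t$ gives $ka_t\le(1+\kappa k)H_{t+1-k}$. So, for all $t$,
$$a_t\le(1+\kappa S)\,\phi_S(t)\le e(1+\kappa S)\rho_S^t .$$
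Lemma \ref{l:tv} now shows that $\gamma$ exists, and it gives \eqref{free} because $e+3/2<5$.

For $|f|\le1$, we have $(f-\mu^*f)/2\in\bar K$. Therefore
$$|\lambda^{-t}Q^tf(x)-\gamma(x)\mu^*f|\le2\lambda^{-t}\bar F_x(t)+|w_t(x)-\gamma(x)|,$$
which proves \eqref{unif}. Conversely, \eqref{unif} provides $n\ge1$ with $\sup_x\lambda^{-n}\bar F_x(n)\le1/2$. By Lemma \ref{l:res} with a single non-zero weight, $a_{t+n}\le a_t/2$ for all $t$. Hence $S<\infty$.

For optimality, use \eqref{twost} with $\rho=\lambda(1-1/S)$. By \eqref{twoval}, $\gamma(0)$ ranges over $(0,1+\kappa S]$. The supremum of $|\cE_0(t)|$ is thus $\max\{1,\kappa S\}\rho^t$, which is at least one tenth of the right side of \eqref{free}. \qed

\subsection{Two independent copies}

We prove Theorem \ref{t:two}. Write $\rho=\rho_W$, so that the hypothesis reads $\rho<\lambda^2$. Lemmas \ref{l:res} and \ref{l:seq} apply to $D_{\alpha,\beta}$. For $|f|\le1$, testing against $(f(x)-f(y))/2\in K_2$ gives
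\begin{equation}\label{wedge}
\big|(\alpha Q^tf)(\beta Q^t1)-(\alpha Q^t1)(\beta Q^tf)\big|\le2D_{\alpha,\beta}(t)\le2e\rho^t .
\end{equation}
By homogeneity, the bound $2e\rho^t$ also holds for sub-probability measures.

We first construct $\mu^*$. Let $u_t=Q^t1$ and $n_t=\|u_t\|_\infty$. By submultiplicativity, $n_t\ge\lambda^t$. Choose $x_t$ with $u_t(x_t)\ge n_t/2$, and let $\mu_t=Q^t(x_t,\cdot)/u_t(x_t)$. By \eqref{wedge} with $\beta=[x_t]$, every sub-probability measure $\alpha$ satisfies
\begin{equation}\label{rank}
\|\alpha Q^t-(\alpha u_t)\mu_t\|\le4e\,(\rho/\lambda)^t .
\end{equation}
We use \eqref{rank} three times.
\begin{itemize}
\item With $\alpha=Q(x_{t+1},\cdot)$, it gives $\|\mu_{t+1}-\mu_t\|\le8e\lambda^{-1}(\rho/\lambda^2)^t$. So $\mu_t$ converges in norm to a probability measure $\mu^*$.
\item With $\alpha=Q(x_t,\cdot)$, it gives $\|\mu_tQ-(\mu_tu_1)\mu_t\|\le8e(\rho/\lambda^2)^t$. So $\mu^*Q=(\mu^*u_1)\mu^*$.
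\item With $\alpha=[x]$ and the test function $u_1$, it gives, after taking suprema over $x$, $|n_{t+1}/n_t-\mu_tu_1|\le4e(\rho/\lambda^2)^t$. So $\mu^*u_1=\lambda$.
\end{itemize}

Now take $\beta=\mu^*$ and $f\in\bar K$ in \eqref{wedge}. This yields
\begin{equation}\label{FD}
\bar F_\alpha(t)\le2\lambda^{-t}D_{\alpha,\mu^*}(t).
\end{equation}
We apply Lemma \ref{l:seq}(b) with $\ell=\lambda^2$, and then Lemma \ref{l:tv}. They show that $\gamma$ exists and that
$$|\cE_\alpha(t)|\le\Big(2e+\frac{3\kappa\lambda^2}{\lambda^2-\rho}\Big)\Big(\frac\rho\lambda\Big)^t
\le\Big(2e+\frac32\,\frac W{T_2-W}\Big)\Big(\frac\rho\lambda\Big)^t .$$
In the last step we used $\kappa\lambda^2\le(1-\lambda^2)/2$. This proves \eqref{two}.

On two states $x\ne y$, we have $D_{x,y}(t)=|\det Q|^t$. For the chains \eqref{twost}, $\rho_W/\lambda$ is therefore the second eigenvalue of $Q$. By \eqref{twoval}, the rate in \eqref{two} is exact. For the threshold, take
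$$Q=\begin{pmatrix}\lambda&1-\lambda\\0&\lambda\end{pmatrix},\qquad\mu^*=(0,1).$$
Here $W=T_2$ and $R=\bar R=T$. From the first state, $\lambda^{-t}\P(\tau_G>t)=1+\kappa t$, so no time shift exists.

It remains to prove \eqref{comp}. The inequality \eqref{FD} holds for any quasi-stationary measure. If $W<T$, Lemma \ref{l:seq}(b) with $\ell=\lambda$ gives
$$\bar R\le\frac{2\lambda}{\lambda-\rho_W}\le\frac{2WT}{T-W}.$$
For the other inequality, let $f\in K_2$ and $h(z)=\int f(z,z')\,Q^t(y,dz')$, so that $|h|\le1$. By antisymmetry, the function $z'\mapsto\int f(z,z')\,\mu^*(dz)$ belongs to $\bar K$. Hence $|\mu^*h|\le\bar F_y(t)$, and
$$Q^th(x)\le Q^t(h-\mu^*h)(x)+|\mu^*h|\le2\bar F_x(t)+\bar F_y(t).$$
Take the supremum over $f$ and sum over $t$ to get $W\le3\bar R$. \qed

\section{An example: the corridor}\label{example}

Separation requires the chain to reach every state charged by $\mu^*$, however small its weight. We show that this can make $R$ larger than $T$ in a system that relaxes in a bounded time.

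Fix $0<\eta\le1/10$, and let $A=\{0,\dots,L\}$. Put $Q(0,0)=1-\eta$, and $Q(i,j)=\eta$ if $|i-j|=1$. All other entries vanish, and the missing mass goes to $G$. The matrix $Q$ is symmetric and primitive. The state $0$ is a trap, and the other states form a corridor from which the chain usually falls into $G$ at once.

\begin{proposition}
For every $L\ge1$, we have $T\ge1/\eta$ and $\bar R\le4/3$. For $L$ large enough, $R>T$.
\end{proposition}

\begin{proof}
Since $\lambda\ge Q(0,0)$, we have $T\ge1/\eta$. Let $b=1-\mu^*(0)$. Summing $\mu^*Q=\lambda\mu^*$ over the corridor gives
$$\eta(1-b)\le\lambda b\le\eta(1-b)+2\eta b .$$
Hence $b\le\eta/(1-2\eta)\le1/8$, and $b\ge7\eta/8$.

If $f\in\bar K$, then $|f(0)|\le b/(1-b)\le1/7$. So $|Qf(0)|\le1/7+\eta<1/4$, while $|Qf(i)|\le2\eta$ for $i\ge1$. By Lemma \ref{l:res}, $\bar F_x(t)\le4^{-t}$, and therefore $\bar R\le4/3$.

Let $h(x)=\E\tau^x_G$ and $h_*=\max_{i\ge1}h(i)$. We have $h(0)\ge1/\eta$ and $h_*\le1+2\eta\max\{h(0),h_*\}$. These force $h_*<h(0)$, and then $h(0)-h_*\ge1/\eta-3$. Since $T=\mu^*h$,
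$$h(0)-T\ge b\,(h(0)-h_*)\ge\tfrac78(1-3\eta)>\tfrac12 .$$
From $0$, the state $L$ cannot be reached before time $L$. By \eqref{sep}, $F_0(t)=\P(\tau^0_G>t)$ for $t<L$. Hence
$$R\ge h(0)-\sum_{t\ge L}\P(\tau^0_G>t).$$
From any state, $G$ is reached within two steps with probability at least $\eta(1-2\eta)$. So the last sum tends to zero as $L\to\infty$.
\end{proof}

For a long corridor, neither \eqref{old} nor the two-sided bound \eqref{sharp} applies. Theorem \ref{t:tv} does apply, and gives
$$\big|\P(\tau^\alpha_G>t)-\lambda^{t+\delta_\alpha}\big|\le\tfrac43\,4^{-t}$$
for all $\alpha$ and $t$, uniformly in $L$ and $\eta$.

\end{document}
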